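# The Delzant theorem for log symplectic manifolds with nonabelian symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify multiplicity free Hamiltonian actions of an arbitrary compact connected Lie group on log symplectic manifolds with normal crossing divisors, assuming that stabilizers preserve the local sides of the divisor. Neither compactness nor properness of the moment map is assumed. We characterize the orbit spaces, prove that each is realized, and show that its realizations are parametrized by an explicit cohomology group. For compact $b$-symplectic manifolds the orbit space is a chain or a cycle of convex polyhedra. Together with the principal isotropy group, a chain determines the manifold. A cycle determines it up to an explicit finite group, which is trivial for tori but not in general.

## 1. Introduction

### 1.1. Previous results

Delzant [De] classified compact symplectic toric manifolds by their moment polytopes. Karshon and Lerman [KL] removed compactness. There are two further lines of generalization.

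*Singular forms, torus actions.* Guillemin, Miranda, Pires and Scott [GMPS] proved that compact oriented toric $b$-symplectic manifolds correspond bijectively to Delzant $b$-polytopes. The strongest extension I know is due to Gualtieri, Li, Pelayo and Ratiu [GLPR]. They allow normal crossings, and classify compact oriented toric log symplectic manifolds in terms of log affine polytopes and principal torus bundles with vanishing obstruction class.

*Symplectic forms, nonabelian groups.* Knop [Kn1], using a theorem of Losev [Lo], proved Delzant's conjecture: a compact, or more generally convex, multiplicity free Hamiltonian manifold is determined by its momentum image and its principal isotropy group. He also determined which pairs occur. See [Kn2] for quasi-Hamiltonian manifolds and [Mo] for actions of regular symplectic groupoids.

We prove a common generalization of the toric log symplectic classifications and Knop's theorem.

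### 1.2. Setting

Let $K$ be a compact connected Lie group with maximal torus $T$ and closed Weyl chamber $\mathfrak t_+$. Let $\mathfrak z$ be the centre of $\mathfrak k$. We identify $\mathfrak k^*$ with $\mathfrak k$ by an invariant inner product, and a weight $\chi\in\mathfrak t$ with the character $\exp\xi\mapsto e^{2\pi i(\chi,\xi)}$.

**Definition 1.** A *multiplicity free log $K$-manifold* is a connected $K$-manifold $M$ without boundary, with the following structure and properties.

1. There is a locally finite family of invariant closed connected hypersurfaces $D_i$ with simple normal crossings, and an invariant log symplectic form $\omega$. This is a closed nondegenerate 2-form on the bundle of vector fields tangent to all $D_i$. We put $D=\bigcup D_i$.
2. There is an equivariant map $\mu:M\setminus D\to\mathfrak k$ with $\iota_{\xi_M}\omega=d(\mu,\xi)$. For some constant vectors $v_i$, the *modular weights*, and local defining functions $y_i$ of $D_i$, the map $\mu-\sum v_i\log|y_i|$ extends smoothly across $D$.
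3. The orbits in a dense open subset of $M\setminus D$ are coisotropic.
4. For $x\in D_i$, the stabilizer $K_x$ acts trivially on the line $T_xM/T_xD_i$.

Equivariance forces $v_i\in\mathfrak z$. Condition 4 is automatic if the stabilizers are connected or the $D_i$ are coorientable. In particular it holds on every oriented $b$-symplectic manifold, so the manifolds of [GMPS] are included. Isomorphisms are equivariant diffeomorphisms preserving $\omega$ and $\mu$.

The *invariant moment map* $\psi:(M\setminus D)/K\to\mathfrak t_+$ sends $Kx$ to the point of $K\mu(x)\cap\mathfrak t_+$. The *lattice* $\Lambda$ of $M$ is the group of weights that are trivial on the generic $T$-stabilizer in $\mu^{-1}(\mathfrak t_+)$. It encodes the principal isotropy group, and we will see that it is the same on all components of $M\setminus D$. For any subgroup $\Lambda$ of the weight lattice put
$$\mathfrak a=\mathbb R\Lambda,\qquad \Lambda^\vee=\{\xi\in\mathfrak a:(\Lambda,\xi)\subset\mathbb Z\},\qquad A=\mathfrak a/\Lambda^\vee .$$
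The torus $A$ is the quotient of $T$ with character group $\Lambda$.

Let $a\in\mathfrak t_+$ and let $C\subset\mathfrak a$ be a cone. Following Knop, call $(a,C)$ *spherical* if there is a smooth affine spherical $K_a^{\mathbb C}$-variety whose weight monoid generates $C$ as a cone and $\Lambda$ as a group. For tori this is Delzant's unimodularity condition.

**Definition 2.** A *spherical log domain* with lattice $\Lambda$ consists of a connected second countable Hausdorff space $B$, a locally finite family of closed connected subsets $Z_i$, vectors $v_i\in\mathfrak z$, and a map $\psi:B\setminus\bigcup Z_i\to\mathfrak t_+$, subject to the following local condition.

For $b\in B$ put $I=\{i:b\in Z_i\}$ and $V=\operatorname{span}(v_i)_{i\in I}$. The $v_i$ with $i\in I$ are linearly independent. There is a spherical pair $(a,C)$ with $a\perp V$ and $V\subset C$, and a homeomorphism $(c,y)$ from a neighbourhood of $b$ onto a neighbourhood of $0$ in $(C\cap V^\perp)\times\mathbb R^I$, sending $b$ to $0$, in which
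$$Z_i=\{y_i=0\},\qquad \psi=a+c+\sum_{i\in I}v_i\log|y_i|. \tag{1}$$

The pair $(a,C)=(a_b,C_b)$ is determined by $b$. Knop attaches to it a linearly independent set $\Sigma(b)\subset\Lambda$ of *spherical roots* (see §2). For $\sigma\in\Lambda$ define the *wall*
$$B_\sigma=\{b\in B:\sigma\in\Sigma(b)\}.$$
The walls form a locally finite family of closed sets (see §3.2). Write $G_Y$ for the constant sheaf with stalk $G$ on a closed set $Y$, extended by zero. Define a complex of sheaves in degrees 0 and 1:
$$\mathcal K=\Big[\Lambda^\vee_B\longrightarrow\bigoplus_\sigma\mathbb Z_{B_\sigma}\oplus\bigoplus_i\mathbb R_{Z_i}\Big],\qquad \nu\mapsto\big((\sigma,\nu),(v_i,\nu)\big).$$
Its second hypercohomology group lies in the exact sequence
$$\begin{aligned}H^1(B;\Lambda^\vee)&\to\prod_\sigma H^1(B_\sigma;\mathbb Z)\times\prod_iH^1(Z_i;\mathbb R)\to\mathbb H^2(B;\mathcal K)\\&\to H^2(B;\Lambda^\vee)\to\prod_\sigma H^2(B_\sigma;\mathbb Z)\times\prod_iH^2(Z_i;\mathbb R).\end{aligned}\tag{2}$$

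A *realization* of $B$ is a multiplicity free log $K$-manifold with lattice $\Lambda$, together with a homeomorphism $M/K\cong B$ that matches $D_i/K$ with $Z_i$ and matches the maps $\psi$. Isomorphisms of realizations are required to cover the identity of $B$.

### 1.3. Results

**Theorem A.** *Let $K$ be any compact connected Lie group.*

*(a) The orbit space of a multiplicity free log $K$-manifold is a spherical log domain.*

*(b) Every spherical log domain $B$ has a realization.*

*(c) After one realization is chosen, the isomorphism classes of realizations of $B$ are in bijection with*
$$H^2(B;\mathbb R)\ \oplus\ \mathbb H^2(B;\mathcal K)\ \oplus\ \prod_{i<j}H^0(Z_i\cap Z_j;\mathbb R).\tag{3}$$

To forget the identification $M/K\cong B$, one divides the set of realizations by the automorphisms of the domain.

For compact $b$-symplectic manifolds the answer is combinatorial. A *spherical $b$-polytope* consists of:

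- a line $\ell\subset\mathfrak z$ and a polytope $\Delta\subset\mathfrak t_+\cap\ell^\perp$;
- nonzero vectors $v_1,\dots,v_m\in\ell$ with alternating directions, where $m\ge1$;
- closed convex polyhedra $P_j\subset\mathfrak t_+$, each point of which forms a spherical pair with its tangent cone.

It must be of one of two types.

- **Chain.** Here $0\le j\le m$, and $P_j=\Delta+\ell$ for $0<j<m$. Outside a compact set, $P_0$ agrees with $\Delta-\mathbb R_{\ge0}v_1$ and $P_m$ agrees with $\Delta-\mathbb R_{\ge0}v_m$.
- **Cycle.** Here $m$ is even, $j\in\mathbb Z/m$, and every $P_j$ equals $\Delta+\ell$.

We obtain a compact spherical log domain by joining $P_{j-1}$ to $P_j$ along a copy $Z_j$ of $\Delta$, using a collar $\Delta\times(-\varepsilon,\varepsilon)$ on which $\psi(p,y)=p+v_j\log|y|$.

**Theorem B.** *The orbit spaces of compact multiplicity free log $K$-manifolds with $D$ smooth and nonempty are exactly the spherical $b$-polytopes. A chain has exactly one realization up to isomorphism. For a cycle, the set $\Sigma=\bigcup_b\Sigma(b)$ is linearly independent, and the isomorphism classes of realizations are in bijection with the finite group*
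$$\operatorname{coker}\big(\Lambda^\vee\to\mathbb Z^\Sigma\big),\qquad \nu\mapsto((\sigma,\nu))_{\sigma\in\Sigma}.$$
*This group can be nontrivial, and different realizations can have different Betti numbers.*

**What is new.** A torus has no spherical roots. In that case Theorem B is the main theorem of [GMPS], and Theorem A gives the toric normal crossing classification studied in [GLPR], for manifolds without boundary. The last map in (2) is then the obstruction for the Chern class. If $D=\emptyset$ and $B$ is convex, the group (3) vanishes, in agreement with Knop's theorem.

For nonabelian $K$, both theorems are new to my knowledge. Theorem A appears to be new even when $D=\emptyset$, where it is the nonabelian version of [KL]. Theorem B shows that the literal nonabelian analogue of the theorem of [GMPS] is false, and measures the failure exactly.

We use the symplectic theory of Knop and Losev as input. Knop's global existence theorem rests on a cohomology vanishing theorem for convex sets, which is not available here. We replace it with an argument using antisymplectic involutions, of the kind studied by Duistermaat and by O'Shea and Sjamaar [OS]. Gluing by sheaves of automorphisms and twisting by forms on the orbit space follow [LT, KL, Kn1, GLPR].

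## 2. The symplectic input

In this section $N$ is a connected multiplicity free Hamiltonian $K$-manifold with $D=\emptyset$. For such manifolds, condition 3 is equivalent to discreteness of the fibres of $\psi$ on $N/K$. One calls $N$ *convex* if $\psi$ is a homeomorphism from $N/K$ onto a convex set $P$. The affine span of $P$ is then parallel to $\mathfrak a$. We quote four results.

**(K1) Local cones** [Kn1, §2]. Let $\mu(x)=a\in\mathfrak t_+$, and let $Q$ be the symplectic slice at $x$. Then $X=K_a^{\mathbb C}\times_{K_x^{\mathbb C}}Q$ is a smooth affine spherical variety. Its weight monoid generates the group $\Lambda$ and a polyhedral cone $C$. The orbit $Kx$ has arbitrarily small convex invariant neighbourhoods, whose momentum images are neighbourhoods of $a$ in $a+C$.

**(K2) Local existence and uniqueness** [Kn1, §§2, 11; Lo]. Every spherical pair arises in this way. The germ of $N$ along $Kx$ is determined up to isomorphism by $(a,C,\Lambda)$.

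**(K3) The cross-section** [Kn1, §2]. Let $N$ be convex and let $P^\circ$ be the relative interior of $P$. The $T$-action makes $S=\mu^{-1}(P^\circ)$ a principal $A$-bundle over $P^\circ$. The set $KS$ is open and dense, and consists of principal orbits. A smooth map $\phi:P^\circ\to A$ acts on $KS$ by $kp\mapsto k\,\phi(\mu(p))\,p$, for $p\in S$.

**(K4) Automorphisms** [Kn1, §§4, 9], in the formulation of [Kn2, §1.3]. Let $N$ be convex. There is a finite root system $\Phi$ of affine functions on the span of $P$, with gradients in $\Lambda$ and coroots in $\Lambda^\vee$, such that $P$ lies in one chamber. For $a\in P$, let $\Phi_a$ be the set of roots vanishing at $a$, and let $W_a$ be its Weyl group. The gradients of $\Phi_a$ depend only on the local model $X$, hence only on $(K_a,C,\Lambda)$. Over any open subset of $P$ the following hold.

- If $f$ is smooth and its Taylor series at each point $a$ is $W_a$-invariant, then $f\circ\psi$ is smooth on $N$.
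- The automorphisms of $N$ are exactly the extensions of the actions of those smooth maps $\phi$ to $A$ that have three properties: the graph of $\phi$ is Lagrangian; its Taylor series at each $a$ is $W_a$-equivariant; and the gradients of $\Phi_a$, viewed as characters of $A$, are trivial on $\phi(a)$.

Let $\Sigma(a,C)$ be the set of gradients of the simple roots that vanish at $a$. It is linearly independent, and $(\sigma,C)\ge0$ for each of its elements $\sigma$. For small $c\in C$, the tangent cone of $C$ at $c$ is $C+\mathbb Rc$, and
$$\Sigma(a+c,\,C+\mathbb Rc)=\{\sigma\in\Sigma(a,C):(\sigma,c)=0\}.\tag{4}$$

**Lemma 1.** *In the situation of (K1), put $\Sigma=\Sigma(a,C)$.*

*(a) The space $\operatorname{lin}C=C\cap(-C)$ equals $\mathfrak z(\mathfrak k_a)\cap\mathfrak k_x^\perp$.*

*(b) A constant $g\in A$ extends to an automorphism near $Kx$ if and only if $\sigma(g)=1$ for all $\sigma\in\Sigma$.*

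*(c) Every germ of an automorphism along $Kx$ is the product of such a constant and the time-one Hamiltonian flow of an invariant function.*

*(d) If $\xi\in\mathfrak a\cap\Sigma^\perp$, then $(\psi,\xi)$ is smooth near $Kx$.*

*Proof.* (a) The space $\operatorname{lin}C$ is spanned by the weights $\chi$ such that both $\pm\chi$ lie in the weight monoid. Such a $\chi$ is a character of $K_a$. The product of the two corresponding highest weight functions is Borel invariant, hence a nonzero constant. So $\chi$ is the weight of a nowhere vanishing semi-invariant, and is trivial on $K_x$. Conversely, each character of $K_a$ that is trivial on $K_x$ defines an invertible function on $X$. These characters span $\mathfrak z(\mathfrak k_a)\cap\mathfrak k_x^\perp$.

Parts (b) and (d) follow from (K4), since the reflection in $\sigma$ fixes both $\ker\sigma\subset A$ and $\sigma^\perp$.

(c) Given $\phi$, put $g=\phi(a)$, which satisfies the condition in (b). Write $g^{-1}\phi=\exp u$ with $u(a)=0$. Near $a$ the map $u$ is small, so its Taylor series are also equivariant. The Lagrangian condition gives $u=\nabla f$ on a convex neighbourhood, and $f$ has invariant Taylor series. Thus $f\circ\psi$ is smooth, and its time-one flow acts on $S$ by $\exp\nabla f$. ∎

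## 3. Local structure

Let $M$ be a multiplicity free log $K$-manifold. Fix $x\in M$ and put $I=\{i:x\in D_i\}$. By condition 4, averaging on a slice gives invariant defining functions $y_i$ near $Kx$, for $i\in I$. Put $\lambda_i=\log|y_i|$. Let $e_i=y_i\partial/\partial y_i$ be the canonical section of the log tangent bundle along $D_i$.

### 3.1. Basic forms

A log form is *basic* if it is invariant and its contraction with every $\xi_M$ vanishes. On the principal part of $M\setminus D$, basic forms are pulled back from the orbit space. By density, a diffeomorphism that maps each orbit to itself fixes every basic form.

For a basic log 1-form $\alpha$, define the invariant log vector field $X_\alpha$ by $\iota_{X_\alpha}\omega=\alpha$.

**Lemma 2.** *(a) The flow of $X_\alpha$ is complete and preserves $\mu$ and every orbit. Its time-one map $\mathrm{Fl}(\alpha)$ satisfies $\mathrm{Fl}(\alpha)^*\omega=\omega+d\alpha$.*

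*(b) If $\gamma$ is a closed basic log 2-form, then $(M,\omega+\gamma,\mu)$ is again a multiplicity free log $K$-manifold.*

*(c) The $v_i$ with $i\in I$ are linearly independent and orthogonal to $\mathfrak k_x$.*

*Proof.* (a) At a generic point $p$ we have $X_\alpha(p)\in(\mathfrak kp)^\omega\subset\mathfrak kp$. By continuity, contraction with $X_\alpha$ kills every basic form. In particular $X_\alpha$ kills invariant functions. These separate the orbits, which are compact, so the flow preserves orbits and is complete. Also $d(\mu,\xi)(X_\alpha)=-\alpha(\xi_M)=0$. Finally, $\mathcal L_{X_\alpha}\omega=d\alpha$ is basic, hence fixed by the flow.

(b) At generic points the endomorphism $\omega^{-1}\gamma$ has image in $\mathfrak kp$ and kills $\mathfrak kp$. Its square therefore vanishes everywhere, so $\omega+\gamma$ is nondegenerate. The moment map is unchanged. Condition 3 says that $\ker d\mu_p\subset\mathfrak kp$ generically, so it is also unchanged.

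(c) The kernel of the map from the log tangent space at $x$ to $T_xM$ is spanned by the $e_i$. So a log tangent vector killed by all $d\lambda_i$ is determined by its image in $T_xM$. This applies to $\xi_M(x)$ and to $X_{d\lambda_j}(x)$. By (a), there is therefore $\xi_j\in\mathfrak k$ with $X_{d\lambda_j}(x)=(\xi_j)_M(x)$ as log vectors. Since $\omega(\xi_M,e_i)=(v_i,\xi)$ at $x$, we get
$$(v_i,\xi_j)=d\lambda_j(e_i)=\delta_{ij}.$$
If $\xi\in\mathfrak k_x$, then $\xi_M(x)=0$ as a log vector, so $(v_i,\xi)=0$. ∎

**Lemma 3.** *The following hold for germs along $Kx$.*

*(a) A closed basic smooth form of positive degree has a basic smooth primitive.*

*(b) A closed basic log 1-form equals $df+\sum\kappa_i\,d\lambda_i$, with $f$ smooth and invariant and the $\kappa_i$ constant.*

*(c) Let $\eta$ be a closed invariant log 2-form such that every $\iota_{\xi_M}\eta$ is smooth. Then $\eta=\beta+\gamma$, where $\beta$ is smooth, closed and invariant, and*
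$$\gamma=\sum_{i<j}\kappa_{ij}\,d\lambda_i\wedge d\lambda_j+\sum_i d\lambda_i\wedge df_i$$
*with constants $\kappa_{ij}$ and smooth invariant functions $f_i$.*

*Proof.* For (a), use the radial homotopy of an equivariant tubular neighbourhood. Its homotopy operator preserves basic forms, and basic forms of positive degree pull back to zero on the orbit.

A log form is smooth if all its residues $(\iota_{e_i}\,\cdot\,)|_{D_i}$ vanish. The residues of a closed log 1-form are constants, so (b) follows from (a).

These arguments do not use $\omega$, so they also apply on $D_i$. In (c), the residue of $\eta$ on $D_i$ is a closed basic log 1-form. By (b) it equals $df_i+\sum_{j\ne i}\kappa_{ij}d\lambda_j$, where $\kappa_{ij}=\eta_x(e_i,e_j)=-\kappa_{ji}$. Extend each $f_i$ to an invariant function. Then $\eta-\gamma$ has no residues. ∎

### 3.2. Desingularization and charts

Let $V=\operatorname{span}(v_i)_{i\in I}\subset\mathfrak z$, and let $(\zeta_i)$ be the basis of $V$ dual to $(v_i)$. The function $(\mu,\zeta_i)-\lambda_i$ is smooth and invariant. After rescaling $y_i$ we may therefore assume $(\mu,\zeta_i)=\lambda_i$. Then
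$$\mu=\mu_0+\sum\lambda_iv_i,$$
where $\mu_0$ is smooth and takes values in $V^\perp$.

**Proposition 4.** *Near $Kx$ there is an invariant symplectic form $\omega^s$ for which the action is multiplicity free, with moment map $\mu^s=\mu_0+\sum y_iv_i$.*

*Proof.* Each $v_i$ is central and orthogonal to $\mathfrak k_x$, so it defines a closed invariant 1-form on $K/K_x$. Pull this form back to a tubular neighbourhood. We obtain closed invariant forms $\theta_i$ with $\theta_i(\xi_M)=(v_i,\xi)$.

The form $\eta=\omega-\sum\theta_i\wedge d\lambda_i$ satisfies $\iota_{\xi_M}\eta=d(\mu_0,\xi)$. Write $\eta=\beta+\gamma$ as in Lemma 3(c). Then
$$\omega-\gamma=\beta+\sum\theta_i\wedge d\lambda_i ,$$
and this form is log symplectic by Lemma 2(b). Define
$$\omega^s=\beta+\sum\theta_i\wedge dy_i .$$
It is closed and invariant, with moment map $\mu^s$.

Let $\dim M=2n$, and expand the $n$-th powers of these two forms. Contraction with the nowhere vanishing field $(\zeta_j)_M$ kills $\beta$, all $dy_i$, and all $\theta_i$ with $i\neq j$. So every term that does not contain $\theta_j$ vanishes. Hence
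$$(\omega^s)^n=\Big(\prod_{i\in I}y_i\Big)(\omega-\gamma)^n,$$
which is a smooth volume form. Off $D$ we have $\ker d\mu^s=\ker d\mu$, so the action is multiplicity free. ∎

**Proof of Theorem A(a).** Move $x$ in its orbit so that $a=\mu^s(x)\in\mathfrak t_+$. Then $a\perp V$. Let $C$ be the cone that (K1) gives for $\omega^s$. Lemmas 1(a) and 2(c) give $V\subset C$.

The invariant moment map of $\omega^s$ has the form $\psi^s=a+c+\sum y_iv_i$ with $c\in C\cap V^\perp$. By (K1), $(c,y)$ is a chart on the orbit space. Since $\mu-\mu^s$ is central, (1) holds. For the same reason, $\mu$ and $\mu^s$ have the same preimage of $\mathfrak t_+$ off $D$. So all components of $M\setminus D$ that meet this neighbourhood have the same lattice as $\omega^s$. As $M$ is connected, the lattice is constant. ∎

We record some consequences of (1), valid in every spherical log domain.

The chart at $b$ is unique up to the signs of the $y_i$. Indeed, $a+c$ is the projection of $\psi$ to $V^\perp$, and $|y_i|=e^{(\psi,\zeta_i)}$.

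At a nearby point $b'$ with coordinates $(c,y)$, we have $C_{b'}=C+\mathbb Rc$ and $a_{b'}\in a+c+\mathfrak z$. By (4), only the walls with $\sigma\in\Sigma(b)$ meet a small chart, and there
$$B_\sigma=\{(\sigma,c)=0\}.\tag{5}$$

Put $B^\circ=\{b:C_b=\mathfrak a\}$, and $U^\circ=U\cap B^\circ$ for open $U$. In a chart, $B^\circ$ is the set where $c$ is in the relative interior of $C\cap V^\perp$. So $U^\circ$ is dense in $U$, and it is convex when $U$ is a convex chart.

### 3.3. Gauge transformations

We also consider realizations of open subsets $U\subset B$, dropping the connectedness requirements. A *gauge isomorphism* between two of them is an equivariant diffeomorphism over $U$ that preserves $\mu$, but not necessarily $\omega$.

In a realization of $U$, the $[\mathfrak k,\mathfrak k]$-component of $\mu$ is smooth across $D$. Let $S$ be the set of points over $U^\circ$ where this component lies in $\mathfrak t_+$. By Proposition 4 and (K3), $S\to U^\circ$ is a principal $A$-bundle and $KS$ is dense.

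A gauge automorphism acts on $S$ by a map $U^\circ\to A$, and is determined by that map. So the gauge automorphisms form a sheaf $\mathcal G$ of abelian groups. Let $\Omega^2_{cl}$ be the sheaf of closed basic log 2-forms. Since $\mathcal G$ fixes basic forms,
$$\delta:\mathcal G\to\Omega^2_{cl},\qquad \delta h=h^*\omega-\omega,$$
is a homomorphism.

Let $\mathcal E$ be the subsheaf of the constant sheaf $A_B$ with stalks
$$\mathcal E_b=\{g\in A:\sigma(g)=1\text{ for all }\sigma\in\Sigma(b)\}.$$

**Proposition 5.** *(a) Any two realizations are locally gauge isomorphic.*

*(b) A constant $g\in A$ defines an element of $\mathcal G_b$ if and only if $g\in\mathcal E_b$. In that case $\delta g=0$.*

*(c) Every element of $\mathcal G_b$ equals $g\,\mathrm{Fl}(\alpha)$ for some $g\in\mathcal E_b$ and some basic log 1-form $\alpha$.*

*Proof.* Fix a chart at $b$ and use its coordinates $y_i$ in Proposition 4. An equivariant diffeomorphism is then a gauge isomorphism exactly when it preserves $\mu^s$. So (a) follows from (K2), applied to the two desingularizations.

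(b) If $g\in\mathcal E_b$, it extends by Lemma 1(b). Conversely, suppose $g$ extends to a gauge automorphism. The forms $g^*\omega-\omega$ and $g^*\omega^s-\omega^s$ are basic. They pull back to zero on $S$, where $g$ acts as an element of $T$. Hence both vanish, and Lemma 1(b) gives $g\in\mathcal E_b$.

(c) Let $h\in\mathcal G_b$. By Lemma 3(a), $h^*\omega^s-\omega^s=d\alpha_0$ for a smooth basic form $\alpha_0$. Apply Lemma 2(a) to $\omega^s$: composing $h$ with the time-one flow associated with $-\alpha_0$ gives an automorphism of $\omega^s$. Now apply Lemma 1(c). Since $\mathcal G$ is abelian, we find that $h$ is the product of some $g\in\mathcal E_b$ and the time-one flow of an invariant vector field $X$ that preserves $\mu^s$.

This field preserves the $y_i$ and $\mu$. So it is a log vector field, and $\alpha=\iota_X\omega$ is basic. ∎

## 4. Existence: proof of Theorem A(b)

We add structure to local realizations so that they have no automorphisms, and then show that this structure can be chosen consistently.

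Fix a Chevalley involution $\vartheta$ of $K$, so that $\vartheta(t)=t^{-1}$ on $T$. It preserves the inner product and each $K_a$ with $a\in\mathfrak t$.

A *pinning* of a realization of $U$ is a pair $(\tau,s)$. Here $\tau$ is a diffeomorphism over $U$ with
$$\tau(kp)=\vartheta(k)\tau(p),\qquad \mu\circ\tau=-\vartheta\circ\mu,\qquad \tau^*\omega=-\omega,$$
and $s:U^\circ\to S$ is a continuous section with $\tau\circ s=s$.

The map $\tau$ preserves $S$, and $\tau(gp)=g^{-1}\tau(p)$ for $g\in A$ and $p\in S$. It follows that $\tau^2=1$, and that $\tau h\tau^{-1}=h^{-1}$ for $h\in\mathcal G$.

There is at most one isomorphism between two pinned realizations, because $K\cdot s(U^\circ)$ is dense. Their isomorphism classes therefore form a sheaf of sets $\mathcal P$ on $B$: local isomorphisms glue, and the cocycle condition is automatic. It suffices to find a global section of $\mathcal P$.

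**Lemma 6.** *Every symplectic germ as in (K1) has a pinning.*

*Proof.* Twist the action by $\vartheta$, and replace $(\omega,\mu)$ by $(-\omega,-\vartheta\mu)$. Since $-\vartheta$ is the identity on $\mathfrak t$, the new germ has the same data $(a,C,\Lambda)$. So (K2) provides $\tau$. It preserves $\psi$, hence every orbit.

If $p\in S$ and $\tau(p)=hp$, then $gp$ is fixed by $\tau$ exactly when $g^2=h$. The fixed points in $S$ thus form a finite covering of the convex set $U^\circ$, and this covering has a section. ∎

A *stratum* of $B$ is a connected component of a set $\{b:C_b=C\}$.

**Lemma 7.** *For every stratum $F$, the restricted sheaf $\mathcal P|_F$ has a global section. In particular, all stalks of $\mathcal P$ are nonempty.*

*Proof.* Put $E=\operatorname{lin}C$.

*Step 1: the domain near $F$.* In a chart at $b\in F$, the stratum is $\{c\in E\}$. Thus $F$ is a manifold with a normal crossing divisor. Put $\psi_F=\psi|_F$. By (1), $d\psi_F$ identifies each log tangent space of $F$ with $E$.

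By Lemma 1(a), $E$ is central in $\mathfrak k_{a_b}$. Hence $L=K_{a_b}$ is locally constant along $F$, and so constant. The map $\psi_F$ takes values in the centre of $\mathfrak l$.

In the chart write $c=r+c_E$, with $r\in C\cap E^\perp$ and $c_E\in E$. Put $\rho(c,y)=(c_E,y)\in F$. Then $(r,\rho)$ identifies a neighbourhood of $b$ with a neighbourhood of $(0,b)$ in $(C\cap E^\perp)\times F$, and
$$\psi=r+\psi_F\circ\rho.\tag{6}$$
The germs of $(r,\rho)$ at points of $F$ do not depend on the chart. Indeed, $r$ is the $E^\perp$-component of $\psi$ minus its constant value on $F$. The map $\rho$ is determined by (6) and by the requirement that it preserve the signs of the $y_i$.

*Step 2: a transversal model.* By (K2) for the group $L$, there is a symplectic multiplicity free $L$-manifold $N$, with a point $x$, whose local data are $(0,C,\Lambda)$. Shrink $N$ around $Lx$ and choose a pinning $(\tau,s)$ by Lemma 6.

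The space $E$ is central in $\mathfrak l$ and orthogonal to $\mathfrak l_x$, so it acts locally freely. Therefore $Y=\mu_N^{-1}(E^\perp)$ is a submanifold. It is preserved by $L$ and by $\tau$. The restriction $\beta$ of the symplectic form to $Y$ has as its kernel the directions generated by $E$. The invariant moment map identifies $Y/L$ with a neighbourhood of $0$ in $C\cap E^\perp$.

As in Proposition 4, there is a closed invariant $E$-valued 1-form $\theta$ on $Y$ such that $\theta(\xi_Y)$ is the projection of $\xi$ to $E$. Replacing $\theta$ by $(\theta-\tau^*\theta)/2$ keeps these properties and gives $\tau^*\theta=-\theta$.

*Step 3: the model along $F$.* On $R=Y\times F$ define
$$\omega_R=\beta+(\theta\wedge d\psi_F),\qquad \mu_R=\mu_N+\psi_F,$$
where the wedge product uses the inner product on $E$. The form $\omega_R$ is log symplectic: $\beta$ is nondegenerate on $\ker\theta$, and the second term pairs the $E$-directions perfectly with the log tangent bundle of $F$. Its moment map is $\mu_R$.

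Apply symplectic induction to obtain $K\times_LR$, with moment map $[k,p]\mapsto k\mu_R(p)$. Along $R$ the induced closed form is the direct sum of $\omega_R$ and the Kirillov pairing of $\mu_R$ on $\mathfrak l^\perp$. This pairing involves only the $[\mathfrak k,\mathfrak k]$-component of $\mu_R$, so it is smooth across the divisor. It is nondegenerate near $Lx\times F$, because $K_{a_b}=L$.

Near this set the invariant moment map is $\psi_N+\psi_F$. Off the divisor it is locally injective on the orbit space, so the action is multiplicity free. The lattice is $\Lambda$. Condition 4 holds because the $y_i$ are invariant.

The map $[k,p,b]\mapsto[\vartheta(k),\tau(p),b]$ and the section $(r,b)\mapsto[1,s(r),b]$ form a pinning. By (6), the germs of this pinned manifold give a section of $\mathcal P|_F$. ∎

**Lemma 8.** *The sheaf $\mathcal P$ is a torsor under $\mathcal Q=\bigoplus_\sigma\{\pm1\}_{B_\sigma}$.*

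*Proof.* Let $\mathcal E'=\{g\in A_B:g^2\in\mathcal E\}$. Since each $\Sigma(b)$ is linearly independent, the map $g\mapsto(\sigma(g))_\sigma$ identifies $\mathcal E'/\mathcal E$ with $\mathcal Q$.

The sheaf $\mathcal E'$ acts on pinnings by $(\tau,s)\mapsto(g^2\tau,gs)$. An isomorphism between these two pinned realizations must be the constant $g$. By Proposition 5(b), it exists exactly when $g\in\mathcal E$. So $\mathcal Q$ acts freely on $\mathcal P$.

To prove transitivity on stalks, take two pinned germs at $b$. By Proposition 5(a), we may regard them as triples $(\omega,\tau,s)$ and $(\omega',\tau',s')$ on the same manifold, with the same $\mu$. By Proposition 5(c), $\tau'=g\,\mathrm{Fl}(\alpha)\,\tau$ with $g\in\mathcal E_b$. For $u=\mathrm{Fl}(\alpha/2)$ we have $u^{-1}\tau'u=g\tau$. After pulling back the second triple by $u$, we may assume $\tau'=g\tau$.

Now $\tau'$ reverses both $\omega$ and $\omega'$, but it fixes the basic form $\omega'-\omega$. Hence $\omega'=\omega$.

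Write $s'=hs$ with $h:U^\circ\to A$ continuous. The equation $\tau's'=s'$ gives $h^2=g$. We may take $U^\circ$ connected, so $h$ is constant. Thus $h\in\mathcal E'_b$ and $(\tau',s')=(h^2\tau,hs)$. ∎

The class of $\mathcal P$ in $H^1(B;\mathcal Q)=\prod_\sigma H^1(B_\sigma;\{\pm1\})$ consists of a double cover of each wall. By Lemma 7, this cover is trivial over every subset of the wall that lies in a single stratum.

Let $F_\sigma$ be the set of $b\in B_\sigma$ such that $C_b\cap\sigma^\perp$ is a linear space. That space is then $\operatorname{lin}C_b$. So $C_b$ is locally constant on $F_\sigma$, and each component of $F_\sigma$ lies in a stratum. The double cover therefore has a section over $F_\sigma$.

By (5), in a convex chart at any point of $B_\sigma$, the wall is a convex set and $F_\sigma$ is its relative interior. Hence every point of $B_\sigma$ has arbitrarily small neighbourhoods in $B_\sigma$ that meet $F_\sigma$ in a connected dense set. So the section extends uniquely to $B_\sigma$.

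All the double covers are thus trivial, and $\mathcal P$ has a global section. This proves Theorem A(b). ∎

## 5. Counting realizations: proof of Theorem A(c)

Fix a realization $(M,\omega,\mu)$, and use it to define $\mathcal G$ and $\Omega^2_{cl}$. The space $B$ is paracompact, so Čech cohomology computes sheaf cohomology.

**Step 1: cocycles.** Let $M'$ be another realization. By Proposition 5(a), there are gauge isomorphisms $\varphi_k:M|_{U_k}\to M'|_{U_k}$ over an open cover. Put
$$h_{kl}=\varphi_k^{-1}\varphi_l,\qquad\gamma_k=\varphi_k^*\omega'-\omega .$$
Then $(h_{kl})$ is a cocycle and $\gamma_l-\gamma_k=\delta h_{kl}$. Changing the $\varphi_k$ changes this pair by a coboundary.

Conversely, given such a pair, the manifolds $(M|_{U_k},\omega+\gamma_k,\mu)$ are realizations by Lemma 2(b), and the $h_{kl}$ glue them to a realization of $B$. Cohomologous pairs give isomorphic realizations. So the isomorphism classes are in bijection with
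$$\mathbb H^1\big(B;[\mathcal G\xrightarrow{\delta}\Omega^2_{cl}]\big),$$
where $\mathcal G$ is in degree 0.

**Step 2: double residues.** By Lemma 3(c), the map $\gamma\mapsto(\gamma(e_i,e_j))_{i<j}$ is a surjection of sheaves
$$\Omega^2_{cl}\to\bigoplus_{i<j}\mathbb R_{Z_i\cap Z_j}.$$
It kills exact forms. By Lemma 3(a) and (c), a form in its kernel is locally the differential of a basic log 1-form. By Lemma 2(a) and Proposition 5, the kernel is therefore $\delta\mathcal G$. With $\mathcal A=\ker\delta$, we obtain an exact sequence
$$0\to H^1(B;\mathcal A)\to\mathbb H^1(B;[\mathcal G\to\Omega^2_{cl}])\to\prod_{i<j}H^0(Z_i\cap Z_j;\mathbb R).\tag{7}$$

We show that the last map is split surjective. Let $\kappa_{ij}$ be locally constant functions on the sets $Z_i\cap Z_j$. Extend them to locally constant functions on a locally finite family of open neighbourhoods $O_{ij}$.

For each pair $i<j$, choose closed neighbourhoods of $Z_i$ and $Z_j$ whose intersection lies in $O_{ij}$. An invariant partition of unity gives invariant functions $\lambda_i^{ij}$ and $\lambda_j^{ij}$ supported in these neighbourhoods, which differ locally from $\log|y_i|$ and $\log|y_j|$ by smooth functions. Then
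$$\sum_{i<j}\kappa_{ij}\,d\lambda^{ij}_i\wedge d\lambda^{ij}_j$$
is a global closed basic log form with the given double residues.

So the linear map $H^0(B;\Omega^2_{cl})\to\prod H^0(Z_i\cap Z_j;\mathbb R)$ is onto, and it has a linear right inverse. Composing with the natural map $H^0(B;\Omega^2_{cl})\to\mathbb H^1$ splits (7).

**Step 3: a resolution of $\mathcal A$.** Let $\mathcal C$ be the sheaf on $B$ of smooth invariant functions. Let $\mathcal F$ be the sheaf of functions that are locally of the form $f+\sum\kappa_i\lambda_i$, with $f\in\mathcal C$ and the $\kappa_i$ constant. Then
$$\mathcal F/\mathcal C=\mathcal R:=\bigoplus_i\mathbb R_{Z_i}.$$
Let $\mathfrak e\subset\mathfrak a_B$ be the subsheaf with stalks $\mathfrak a\cap\Sigma(b)^\perp$. For $\xi\in\mathfrak e_b$, the function
$$(\psi,\xi)=(\psi^s,\xi)+\sum_i(v_i,\xi)(\lambda_i-y_i)$$
lies in $\mathcal F_b$, by Lemma 1(d). Its image in $\mathcal R$ is $v(\xi):=((v_i,\xi))_i$. Its Hamiltonian flow acts on $S$ by $\exp t\xi$.

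We claim that the sequence
$$0\to\mathbb R_B\oplus\mathfrak e\to\mathcal E\oplus\mathcal F\to\mathcal A\to0\tag{8}$$
is exact, where the maps are
$$(r,\xi)\mapsto(\exp(-\xi),\,r+(\psi,\xi)),\qquad (g,f)\mapsto g\,\mathrm{Fl}(df).$$
The first map is injective and the composite is trivial. If $g\,\mathrm{Fl}(\alpha)$ preserves $\omega$, then $d\alpha=0$. So surjectivity follows from Proposition 5 and Lemma 3(b).

Suppose $g\,\mathrm{Fl}(df)=1$. On $S$ the field $X_{df}$ is given by a continuous map $U^\circ\to\mathfrak a$ whose exponential is the constant $g^{-1}$. Taking $U^\circ$ connected, this map is a constant $\xi$. Every $\exp t\xi$ then extends to a gauge automorphism, so $\xi\in\mathfrak e_b$ by Proposition 5(b). The functions $f$ and $(\psi,\xi)$ have the same Hamiltonian vector field, so they differ by a constant. This proves the claim.

**Step 4: the computation.** All two-term complexes below are in degrees 0 and 1. By (8),
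$$H^1(B;\mathcal A)=\mathbb H^2(B;[\mathbb R_B\oplus\mathfrak e\to\mathcal E\oplus\mathcal F]).$$
The sheaf $\mathcal C$ is fine, so dividing by the subcomplex $[0\to\mathcal C]$ does not change $\mathbb H^2$. In the quotient, $\mathbb R_B$ maps to zero. Hence
$$H^1(B;\mathcal A)\cong H^2(B;\mathbb R)\oplus\mathbb H^2(B;\mathcal K'),$$
where $\mathcal K'=[\mathfrak e\to\mathcal E\oplus\mathcal R]$ has differential $\xi\mapsto(\exp(-\xi),v(\xi))$.

Let $\widetilde{\mathcal E}\subset\mathfrak a_B$ be the preimage of $\mathcal E$. Its stalk at $b$ consists of the $\eta$ with $(\sigma,\eta)\in\mathbb Z$ for all $\sigma\in\Sigma(b)$. Consider the complex
$$\mathcal K''=[\mathfrak e\oplus\Lambda_B^\vee\to\widetilde{\mathcal E}\oplus\mathcal R],\qquad(\xi,\nu)\mapsto(\nu-\xi,\ v(\xi)).$$
Its quotient by the acyclic subcomplex $[\Lambda_B^\vee\to\Lambda_B^\vee]$ is $\mathcal K'$. There is also a chain map $\mathcal K''\to\mathcal K$, given in degrees 0 and 1 by
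$$(\xi,\nu)\mapsto\nu,\qquad(\eta,r)\mapsto\big(((\sigma,\eta))_\sigma,\ r+v(\eta)\big).$$
It is surjective because each $\Sigma(b)$ is linearly independent. Its kernel is $[\mathfrak e\to\{(\eta,-v(\eta)):\eta\in\mathfrak e\}]$, which is acyclic.

So $\mathbb H^2(B;\mathcal K')\cong\mathbb H^2(B;\mathcal K)$. Together with the split sequence (7), this gives (3). ∎

## 6. Compact $b$-symplectic manifolds: proof of Theorem B

We use the following case of the local-to-global convexity principle of Condevaux, Dazord and Molino [HNP, §3]. Let $f$ be a proper map from a connected Hausdorff space to a finite-dimensional vector space. Suppose $f$ maps a neighbourhood of each point homeomorphically onto a neighbourhood of its image in a translated convex polyhedral cone. Then $f$ is a homeomorphism onto a closed convex set.

### 6.1. The shape of the domain

Let $B$ be a compact spherical log domain in which the $Z_i$ are pairwise disjoint and there is at least one of them.

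The projection of $\psi$ to $v_i^\perp$ extends continuously over $Z_i$. By the principle above, it identifies $Z_i$ with a polytope $\Delta_i$. Since $Z_i$ is contractible, the sign of $y_i$ can be chosen consistently along it. By compactness, $Z_i$ then has a collar $\Delta_i\times(-\varepsilon,\varepsilon)$ on which $\psi(p,y)=p+v_i\log|y|$.

Let $W$ be a component of $B\setminus\bigcup Z_i$. The map $\psi|_W$ is proper, because $|\psi|\to\infty$ at the $Z_i$. So it identifies $W$ with a closed convex, locally polyhedral set $P$. This set is the union of a compact set and finitely many disjoint half-prisms $\Delta_i+(-\infty,\log\varepsilon)\,v_i$. There is one half-prism for each side of a $Z_i$ that faces $W$, and there is at least one. In particular $P$ is a polyhedron.

The recession cone of $P$ is convex, and it is the union of the finitely many rays $-\mathbb R_{\ge0}v_i$ that occur. It is therefore a ray or a line. Two half-prisms cannot point in the same direction, since a distant hyperplane section of $P$ would then be disconnected.

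So $P$ has either one end or two opposite ends. In the second case $P$ is invariant under $\ell=\mathbb Rv_i$. Then $P=\Delta_i+\ell$, and both ends have the same cross-section.

Since $B$ is connected, it is a chain or a cycle. A cycle has even length because the directions of the $v_i$ alternate. Conversely, every spherical $b$-polytope is realized by Theorem A(b), and its realizations are compact.

### 6.2. The number of realizations

By (5), the function $(\sigma,\cdot)$ has a local minimum on $P_j$ at each point of $B_\sigma\cap P_j$, and hence a global minimum. Again by (5), $B_\sigma\cap P_j$ is open and closed in the minimizing face. So it is either empty or equal to that face. In the collar of $Z_j$, the wall is empty or is the product of a face of $\Delta$ with the interval.

*Chains.* Cover $B$ by the closures of the $P_j$. These closures and the sets $Z_j$ are contractible. Their intersections with a wall are empty or contractible. By Mayer–Vietoris along the chain, $B$ and all the $B_\sigma$ have no cohomology in positive degrees. By (2), the group (3) is zero.

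*Cycles.* Here $B\cong\Delta\times S^1$. For $\sigma\in\Sigma$ we have $B_\sigma=\Delta_\sigma\times S^1$, where $\Delta_\sigma$ is a face of $\Delta$. Also $H^2(B)=0$ and $H^1(Z_j)=0$. By (2), the group (3) is
$$\operatorname{coker}\Big(H^1(B;\Lambda^\vee)\to\prod_{\sigma\in\Sigma}H^1(B_\sigma;\mathbb Z)\Big)=\operatorname{coker}(\Lambda^\vee\to\mathbb Z^\Sigma).$$
The part of a realization over $P_j=\Delta+\ell$ is a convex symplectic multiplicity free manifold. By (K4), $\Sigma$ consists of gradients of simple roots of its finite root system. So $\Sigma$ is linearly independent and the cokernel is finite.

### 6.3. An example of non-uniqueness

Let $K=SO(3)\times U(1)$. Let $N=S^2\times S^2$, with equal area forms on the factors and the diagonal action of $SO(3)$. With suitable normalization the moment map is $(p,p')\mapsto p+p'$. Its norm separates the orbits, so $N$ is multiplicity free. The swap $w(p,p')=(p',p)$ is an automorphism of $N$.

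For $k=0,1$ define
$$M_k=(N\times\mathbb R\times S^1)\big/\big((n,\theta_1+2\pi,\theta_2)\sim(w^kn,\theta_1,\theta_2)\big),\qquad \omega=\omega_N+\frac{d\theta_1}{\sin\theta_1}\wedge d\theta_2 .$$
Let $U(1)$ rotate $\theta_2$. Its Hamiltonian is a constant multiple of $\log|\cot(\theta_1/2)|$.

Both $M_0$ and $M_1$ are compact oriented multiplicity free $b$-symplectic $K$-manifolds. Since $w$ preserves every orbit and the moment map, they have the same spherical $b$-polytope, the same modular weights and the same lattice.

The swap fixes only a line in $H^2(N;\mathbb R)=\mathbb R^2$. The Wang sequence and the Künneth formula give
$$b_2(M_0)=3,\qquad b_2(M_1)=2 .$$
This completes the proof of Theorem B. ∎

In this example $\Lambda$ has rank 2 and $\Sigma\perp\ell$, so $\Sigma$ has at most one element. Its coroot lies in $\Lambda^\vee$ and pairs with it to 2, so the group in Theorem B has order at most 2. Thus $M_0$ and $M_1$ are the only two realizations of their $b$-polytope.
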